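\documentclass{amsart}

\usepackage{amssymb, amsthm}

\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Lifespan theorem with Reifenberg flat initial data]
{Lifespan theorem for constrained surface diffusion flows with Reifenberg flat initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lifespan theorem for constrained surface diffusion flows of closed immersed
hypersurfaces of any dimension.  The existence time is bounded below in terms of the scale below
which the initial hypersurface is close to hyperplanes.  No bound on curvature, slope or area is
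assumed, and the constraint function enters only through its primitive.  The hypothesis is strictly
weaker than small concentration of curvature in $L^n$; when that concentration is small, we show
that it stays small.  The result applies to all of the mixed volume preserving flows, including
the one weighted by Gauss curvature which was left open by McCoy, Wheeler and Williams.
\end{abstract}

\maketitle

\section{Introduction.}

Let $M^n$ be a closed oriented manifold, $n\ge1$.  We study families of immersions
$f:M\times[0,T)\rightarrow\R^{n+1}$, with unit normal $\nu$, second fundamental form $A$,
Weingarten map $W$ and mean curvature $H$, which satisfy
\begin{equation}
\tag{CSD}\label{CSD}
\frac{\partial}{\partial t}f = \big(\Delta H + Q + h\big)\nu.
\end{equation}
The \emph{constraint function} $h$ depends on time alone, and
\[
Q = q_1H^3+q_2H|A|^2+q_3\tr W^3
\]
for fixed real numbers $q_i$.  The constrained surface diffusion flows are those with $Q=0$.  The
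cubic term costs nothing in the proofs, and it brings in the Willmore flow and, up to a tangential
motion, Chen's biharmonic flow.

The constraint function may be prescribed, or it may be determined by the hypersurface.  Writing
$\sigma_j$ for the $j$-th elementary symmetric function of the principal curvatures, the main
examples of the second kind are
\[
h_{|H|} = \frac{\int_M|\nabla H|^2d\mu}{\int_M|H|d\mu}
\qquad\text{and}\qquad
h_j = -\frac{\int_M\sigma_j\Delta H\,d\mu}{\int_M\sigma_j\,d\mu},\quad 1\le j\le n,
\]
for which we always take $Q=0$.  By Reilly's formula \cite{Reilly},
\begin{equation}
\label{e:reilly}
\frac{d}{dt}\int_M\sigma_j\,d\mu = (j+1)\int_M\sigma_{j+1}(\Delta H+h)\,d\mu,
\qquad 0\le j\le n,
\end{equation}
where $\sigma_0=1$ and $\sigma_{n+1}=0$.  Hence $h=h_j$ preserves the mixed volume
$\int_M\sigma_{j-1}d\mu$.  In the notation of \cite{MWW}, $h_1$ is the area preserving constraint
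$h_H$, and $h_n$ is the constraint $h_K$ weighted by the Gauss curvature.

By a solution we mean a family of immersions which is $C^1$ in time with values in
$C^\infty(M,\R^{n+1})$.  Written as a normal graph, \eqref{CSD} is a quasilinear parabolic equation
of fourth order.  The functionals above are terms of lower order in it, since after an integration
by parts they are locally Lipschitz in the $C^3$ norm.  The following is therefore standard; see
\cite{EMS}, \cite[Section 1]{MWW} and \cite[Theorem 1.1]{Wheeler}.

\begin{thm}[Short time existence]
\label{t:ste}
Let $f_0:M\rightarrow\R^{n+1}$ be a smooth immersion.  Let $h$ be a continuous function on
$[0,\infty)$, or one of $h_{|H|}$, $h_j$ with denominator nonzero at $f_0$.  Then \eqref{CSD} has a
nonextendable solution on an interval $[0,T)$, $0<T\le\infty$, with $f(\cdot,0)=f_0$.
\end{thm}

The problem is to bound $T$ from below using as little information about $f_0$ as possible.
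McCoy, Wheeler and Williams \cite{MWW} showed that $T\ge\rho^4/c$ if the concentration of curvature
\[
\eta_\rho(t) = \sup_{x\in\R^{n+1}}\int_{f_t^{-1}(B_\rho(x))}|A|^nd\mu
\]
is small at $t=0$, provided that $n\in\{2,3\}$, that $h$ is bounded and, for $n=3$, that the area
stays bounded.  We replace curvature by a quantity which involves no derivatives of $f_0$.  For
$p\in M$ let $U(p,r)$ be the connected component of $f_0^{-1}\big(B_r(f_0(p))\big)$ containing $p$,
and set
\[
\beta(p,r) = \frac1r\wid f_0\big(U(p,r)\big),
\qquad\text{where}\qquad
\wid S = \inf_P\sup_{x\in S}\dist(x,P),
\]
the infimum being over affine hyperplanes.  This is a version for immersions of Jones' number
\cite{Jones}, and its smallness at all small scales is a one-sided form of Reifenberg's flatness
condition \cite{Reifenberg}.  We write $A_0$ and $\mu_0$ for the second fundamental form and measure
of $f_0$, and put
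\[
\lambda(t) = \int_0^th(s)\,ds.
\]

\begin{thm}[Lifespan Theorem]
\label{t:main}
Let $n\ge1$.  There are constants $\eps_0>0$, $c_*\ge1$, $c$ and $c_k$, depending only on $n$, $Q$
and the index $k$, with the following property.  Let $h:[0,\infty)\rightarrow\R$ be continuous and
let $f:M^n\times[0,T)\rightarrow\R^{n+1}$ be a nonextendable solution of \eqref{CSD}.  Suppose that
$\rho,\eps>0$ and $\Lambda\ge0$ satisfy $(1+\Lambda)\eps\le\eps_0$, that
\begin{equation}
\tag{F}\label{F}
\min\Big\{\beta(p,r),\ \Big(\int_{U(p,r)}|A_0|^nd\mu_0\Big)^{\frac1n}\Big\}\le\eps
\qquad\text{for all }p\in M,\ 0<r\le\rho,
\end{equation}
and that for $0\le t\le\rho^4/c_*$
\begin{equation}
\tag{P}\label{P}
|\lambda(t)|\le\Lambda t^{\frac14}.
\end{equation}
Then
\begin{equation}
\label{e:T}
T>\frac{1}{c_*}\rho^4.
\end{equation}
Moreover, for $0<t\le\rho^4/c_*$ and $k\ge0$ we have
\begin{equation}
\label{e:smooth}
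\vn{\nabla_{(k)}A}_\infty\le c_k\,\eps\,t^{-\frac{k+1}{4}},
\end{equation}
and for every ball $B_R(x)\subset\R^{n+1}$
\begin{equation}
\label{e:Ln}
\int_{f_t^{-1}(B_R(x))}|A|^nd\mu
\le c\int_M\exp\bigg(-\frac{\big(|f_0-x|-R-|\lambda(t)|\big)_+}{c\,t^{1/4}}\bigg)|A_0|^nd\mu_0.
\end{equation}
\end{thm}

In particular the theorem of \cite{MWW} holds in every dimension, and without an area bound.

\begin{cor}
\label{c:conc}
Let $f$ be a nonextendable solution with $h$ continuous on $[0,\infty)$.  Suppose that
$\eta_\rho(0)\le(\eps_0/2)^n$ and that $|\lambda(t)|\le t^{1/4}$ on $[0,t_1]$, where
$0<t_1\le\rho^4/c_*$.  Then $T>t_1$, and $\eta_\rho(t)\le c(n,Q)\,\eta_\rho(0)$ on $[0,t_1]$.
\end{cor}

The condition on $\lambda$ holds whenever $\int_0^{t_1}|h|^{4/3}dt\le1$, so for bounded $h$ one may
take $t_1=\min\{\rho^4/c_*,\vn{h}_\infty^{-4/3}\}$.  The concentration estimate in \cite{MWW} is
written with the same ball on both sides.  It has to be read with a supremum over centres, as here,
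because the flow can immediately enter a ball which misses $f_0(M)$.  Inequality \eqref{e:Ln} is a
substitute for individual balls.

The first alternative in \eqref{F} admits far more initial data than the second.  For small fixed
$\theta>0$ consider the wrinkled spheres
\[
f_0(x) = \Big(1+\frac{\theta}{N}\sin Nx_1\Big)x,\qquad x\in S^n,\quad N\ge1.
\]
Comparison with the hyperplane through $f_0(x)$ orthogonal to $x$ gives $\beta(x,r)\le2\theta+3r$,
so Theorem \ref{t:main} bounds their lifespans below independently of $N$.  On the other hand
$\int|A_0|^nd\mu_0\rightarrow\infty$ as $N\rightarrow\infty$, so the lower bound given by
concentration of curvature tends to zero.  In Section 7 we show that, up to constants, the second
alternative implies the first, and that the first is \emph{necessary} for \eqref{e:smooth} when
$h=0$.  We also show there that the product $\Lambda\eps$ has to be bounded.

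For the geometric constraint functions \eqref{P} can be proved rather than assumed.  Let $|M_t|$
denote the area at time $t$, and set
\[
E=\int_M|A_0|^nd\mu_0,\qquad \ell=\Big(\frac{|M_0|}{E}\Big)^{\frac1n},\qquad
\kappa=
\begin{cases}
1&\text{if }h=h_{|H|},\\[1mm]
1+\dfrac{E\,\ell^{n-j}}{\big|\int_M\sigma_j\,d\mu_0\big|}&\text{if }h=h_j.
\end{cases}
\]

\begin{thm}[Geometric constraints]
\label{t:geom}
Let $n\ge1$ and $Q=0$.  There is an $\eps_1=\eps_1(n)>0$ with the following property.  Let $f$ be a
nonextendable solution of \eqref{CSD} with $h=h_{|H|}$, or with $h=h_j$ and
$\int_M\sigma_jd\mu_0\ne0$.  Suppose that \eqref{F} holds with $\kappa\eps^2\le\eps_1$.  If $h=h_j$
with $j<n$, suppose also that $\kappa^2\eps\rho\le\eps_1\ell$.  Then \eqref{e:T}, \eqref{e:smooth}
and \eqref{e:Ln} hold, and
\[
|h(t)|\le c(n)\,\kappa\,\eps\,t^{-\frac34}\qquad\text{for }0<t\le\rho^4/c_*.
\]
\end{thm}

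All of these hypotheses are scale invariant and concern $f_0$ only.  Every smooth $f_0$ for which
$h$ is defined satisfies them for some $\eps$ and $\rho$.  In \cite{MWW} the case $h_{|H|}$ requires
small concentration in $L^{n^2+n-2}$, with $n\in\{2,3\}$, and the case $h_K$ is left open.

Lifespan theorems for fourth order flows of surfaces go back to Kuwert and Sch\"atzle \cite{KS}, who
adapted Struwe's argument \cite{Struwe} to the Willmore flow.  After \cite{MWW}, Wheeler
\cite{Wheeler} removed the area bound for $n=3$ and bounded $h$, assuming small concentration in both
$L^2$ and $L^3$.  Rupp \cite{Rupp} treated the volume preserving Willmore flow of surfaces by
controlling the multiplier in $L^{4/3}$ in time.  Bernard, Wheeler and Wheeler \cite{BWW} considered
Chen's flow in dimensions up to four.  Fu, Hong and Tian \cite{FHT} then obtained the lifespan bound
for Chen's flow in every dimension $n\ge2$ under small concentration in $L^n$, and applied their
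method to the gradient flow of $\int|A|^2d\mu$.  Flows of surfaces of higher order are studied in
\cite{MPWW}.  Each of these results assumes that a local integral of curvature is small.

A second line of work assumes control of the tangent planes instead.  Koch and Lamm \cite{KL} solved
the Willmore and surface diffusion flows for entire graphs of small Lipschitz norm, and LeCrone, Shao
and Simonett \cite{LSS} treated $C^{1+\alpha}$ data.  Blatt and Schlierf \cite{BS} recently bounded
the lifespan of the Willmore flow of surfaces with boundary in terms of a H\"older seminorm of the
normal.  Condition \eqref{F} lets the approximating planes turn through arbitrarily large angles as
the scale varies.  As far as we know, Theorem \ref{t:main} is new even for the unconstrained surface
diffusion and Willmore flows of surfaces in $\R^3$.

The closest precedent is for a second order equation: Hershkovits \cite{Hersh} proved uniform
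estimates for the mean curvature flow of Reifenberg flat sets.  We take from his work the idea of
comparing the flow with a linear equation at each scale, and using flatness of the initial data to
recover the curvature bound.  His argument also uses the maximum principle and the Ecker--Huisken
estimates, which are not available here; we use a linearising blowup in the manner of De Giorgi.  The
constraint function is removed by passing to parallel hypersurfaces.  This is a geometric form of the
Doss--Sussmann transformation \cite{Sussmann}; compare the treatment of randomly forced mean
curvature flow in \cite{DLN}.  Finally, the $L^n$ norm of curvature enters through the
Alexandrov--Bakelman--Pucci method of sliding test functions, in the form used by Savin
\cite{Savin}.  No Sobolev inequality is used, and this is why dimension and area play no role.

Section 2 fixes notation and records two standard facts.  In Section 3 we derive the equation of the
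parallel hypersurfaces, and in Section 4 we prove local estimates for it.  Section 5 contains the key
estimate, which bounds curvature at time $t$ by the initial flatness at scale $t^{1/4}$, together with
its consequence \eqref{e:Ln}.  The results stated above are proved in Section 6, and Section 7
discusses their sharpness.

\section{Notation and preliminary results.}

Our sign convention is $d\nu=df\circ W$, $A=g(W\cdot,\cdot)$ and $H=\tr W$, where $g$ is the induced
metric.  We write $\nabla_{(k)}$ for the $k$-th iterated covariant derivative, $|\cdot|$ for pointwise
norms, and $\vn{A_0}_{n,S}$ for the norm of $A_0$ in $L^n(S,\mu_0)$.  On $\R^n$ the derivative is $D$,
the Laplacian is $\Delta_0$, and $B^n_r$ is the open ball of radius $r$ about the origin.  The
H\"older seminorm of exponent $\frac12$ in the space variables is denoted by $[\,\cdot\,]$.  Constants
$c$ may change from line to line, and depend only on $n$ and $Q$ unless more is indicated.

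If $f$ solves \eqref{CSD}, then $r^{-1}f(\cdot,r^4t)$ solves \eqref{CSD} with constraint function
$r^3h(r^4t)$, whose primitive is $r^{-1}\lambda(r^4t)$.  The constant $\Lambda$ in \eqref{P} is
unchanged by this rescaling.

We use the following form of the local graph representation; compare \cite{Langer}.

\begin{lem}
\label{l:graph}
Let $F:M\rightarrow\R^{n+1}$ be an immersion with $R\vn{A}_\infty\le\frac1{10}$, and suppose that
$F(p)=0$ and $\nu(p)=e_{n+1}$.  There is a unique embedding $\psi:\overline{B^n_R}\rightarrow M$ with
$\psi(0)=p$ and $F(\psi(x))=(x,u(x))$ for some function $u$.  We have $|Du|\le\frac14$ and
$|D^2u|\le2|A|\circ\psi$.  For $r\le R$ the set $\psi(B^n_r)$ lies in the intrinsic ball of radius
$2r$ about $p$, and it contains every connected set $S\ni p$ with $F(S)\subset B_r(0)$.
\end{lem}

\begin{proof}
Suppose that $\psi$ exists on $B^n_r$, $r\le R$, with $|Du|\le\frac14$.  Radial segments lift to
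curves of length at most $(17/16)^{1/2}r$, along which $\nu$ turns at rate at most $\vn{A}_\infty$.
Hence $|Du|\le\frac{17}{16}r\vn{A}_\infty<\frac18$.  As $M$ is compact, $\psi$ extends to the closed
ball, and the inverse function theorem continues it further.  This gives existence, uniqueness and the
first inclusion.  Also $|D^2u|\le(1+|Du|^2)^{3/2}|A|$.  Finally, $\psi(B^n_r)$ is open and $|F|\ge r$
on its boundary, which gives the second inclusion.
\end{proof}

On a graph, $\nabla_{(k)}A$ equals $-(1+|Du|^2)^{-1/2}D^{k+2}u$ plus products of two or more of
$D^2u,\ldots,D^{k+1}u$ with coefficients smooth in $Du$.  So at a point where $|Du|\le1$,
\begin{equation}
\label{e:compare}
\frac1c\sum_{k=0}^3|\nabla_{(k)}A|\le\sum_{k=2}^5|D^ku|\le c\sum_{k=0}^3|\nabla_{(k)}A|,
\end{equation}
provided that one of the two sums is at most $1$.

Let $\Gamma_t(x)=t^{-n/4}\Gamma_1(t^{-1/4}x)$ be the kernel of $e^{-t\Delta_0^2}$.  The function
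$\Gamma_1$ is of Schwartz class.  The first part of the next lemma is the Schauder estimate in the
space variables only, which requires no modulus of continuity in time.

\begin{lem}
\label{l:linear}
Let $w$ be $C^1$ in $t$ with values in $C^\infty(\R^n)$.
\begin{enumerate}
\item[(i)] If $w$ has compact support in $\R^n\times(t_0,t_1]$, then
\[
\sup_t\,[D^4w]\le c\sup_t\,[\partial_tw+\Delta_0^2w].
\]
\item[(ii)] If $w$ is a bounded solution of $\partial_tw+\Delta_0^2w=0$ on $\R^n\times(0,1]$ and
$\vn{w(\cdot,t)}_\infty\rightarrow0$ as $t\rightarrow0$, then $w=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Derivatives of $\Gamma_\tau$ have integral zero, so for any $G$
\[
\vn{D^4\Gamma_\tau*G}_\infty\le c\tau^{-\frac78}[G],\qquad
\vn{D^5\Gamma_\tau*G}_\infty\le c\tau^{-\frac98}[G].
\]
With $G=\partial_tw+\Delta_0^2w$ and $d=|x-x'|$, Duhamel's formula gives
\[
|D^4w(x,t)-D^4w(x',t)|\le c\sup_t\,[G]\int_0^\infty\min\{\tau^{-\frac78},d\tau^{-\frac98}\}\,d\tau
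= c\,d^{\frac12}\sup_t\,[G].
\]
This is (i).  In (ii), since $w$ is bounded, the equation may be tested with Schwartz functions.  Thus
for $\phi\in C_c^\infty(\R^n)$ the integral $\int w(\cdot,s)\,\Gamma_{t-s}*\phi\,dx$ is independent of
$s\in(0,t)$.  Let $s\rightarrow0$ and $s\rightarrow t$.
\end{proof}

\section{Removing the constraint function.}

Acting alone, the constraint function would move the hypersurface a distance $\lambda(t)$ along its
normals.  We undo this motion.  Let $f$ solve \eqref{CSD} with $h$ continuous, put $V=\Delta H+Q$, and
consider an interval of time starting at $0$ on which $|\lambda||A|<1$.  Since
\[
d(f-\lambda\nu)=df\circ(I-\lambda W),
\]
the map $f-\lambda\nu$ is an immersion with the same normal $\nu$.  From
$\partial_t\nu=-df(\nabla V)$ we obtain
\[
\partial_t(f-\lambda\nu)=V\nu+\lambda\,df(\nabla V).
\]
Let $\varphi_t$ be the flow on $M$ of the vector field $-\lambda(I-\lambda W)^{-1}\nabla V$, with
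$\varphi_0$ the identity, and define the \emph{parallel flow}
$F_t=(f_t-\lambda\nu_t)\circ\varphi_t$.  Whenever $F$ is in use, we pull back $f_t$ and all its
geometric quantities by $\varphi_t$ without changing notation.  This does not affect \eqref{e:smooth}
or \eqref{e:Ln}.  Then
\begin{equation}
\label{e:F}
\partial_tF=V\nu,\qquad F_0=f_0,\qquad f=F+\lambda\nu.
\end{equation}
Marking the geometric quantities of $F$ with a hat, we have
\begin{equation}
\label{e:hat}
g=\hat g\big((I+\lambda\hat W)^2\cdot,\cdot\big),\qquad
W=(I+\lambda\hat W)^{-1}\hat W,\qquad
d\mu=\det(I+\lambda\hat W)\,d\hat\mu.
\end{equation}
The function $h$ no longer appears.  The next lemma shows that $\lambda$ occurs only in products with
derivatives of $F$ of order at least two.  For a function $u$ on a domain in $\R^n$ put
\[
Z=(Du,\lambda D^2u),\qquad J=(Z,DZ,D^3u)=(Du,\lambda D^2u,D^2u,\lambda D^3u,D^3u).
\]

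\begin{lem}
\label{l:equation}
There are smooth tensor valued functions $G$, $B$, $\Theta_2$, $\Theta_3$, $\Theta_4$, defined near
the origin and depending only on $n$ and $Q$, with $G(0)=I$ and $\Theta_j(0)=0$, such that the
following holds.  Wherever $F_t$ is the graph of a function $u$ with $\nu$ pointing upward and $|J|$
small, we have in the graph coordinates
\begin{equation}
\label{e:gW}
g=G(Z),\qquad W=B(Z)\cdot D^2u,
\end{equation}
and
\begin{equation}
\label{e:V}
\sqrt{1+|Du|^2}\;V=-\Delta_0^2u+\sum_{j=2}^4\Theta_j(J)\cdot D^ju.
\end{equation}
If this is so on an interval of time, then
\begin{equation}
\label{e:pde}
\partial_tu+\Delta_0^2u=\sum_{j=2}^4\Theta_j(J)\cdot D^ju.
\end{equation}
\end{lem}

\begin{proof}
We have $\hat g=I+Du\otimes Du$ and $\hat W=-(1+|Du|^2)^{-1/2}\hat g^{-1}D^2u$.  Thus $\hat g$ and
$\lambda\hat W$ are smooth functions of $Z$, and \eqref{e:gW} follows from \eqref{e:hat}.  In
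particular $H=-b^{ij}(Z)\partial_{ij}u$ with $b^{ij}(0)=\delta^{ij}$.  Let $*$ denote multilinear
expressions with coefficients smooth in $Z$.  The Christoffel symbols of $g$ are linear in $DZ$ with
such coefficients, so
\begin{align*}
V&=-g^{kl}b^{ij}\partial_{ijkl}u+DZ*D^3u+D^2Z*D^2u\\
&\qquad+DZ*DZ*D^2u+D^2u*D^2u*D^2u.
\end{align*}
Since $D^2Z=(D^3u,\lambda D^4u)$, the third term equals $D^3u*D^2u+(\lambda D^2u)*D^4u$.  Every term
other than the first is now a product of some $D^ju$, $2\le j\le4$, with at least one entry of $J$.
The first term is $-\Delta_0^2u$ when its coefficients are evaluated at $Z=0$.  This proves
\eqref{e:V}.  Finally, the normal speed of a graph is $\partial_tu/\sqrt{1+|Du|^2}$, so \eqref{e:pde}
follows from \eqref{e:F}.
\end{proof}

\section{Local estimates for the parallel flow.}

It is essential that the estimates of this section are linear in the size of the solution, with
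constants independent of $\Lambda$.

\begin{prop}
\label{p:interior}
There is a $\delta_1=\delta_1(n,Q)\in(0,1)$ with the following property.  Suppose that $u$ solves
\eqref{e:pde} on $B^n_2\times[\frac12,1]$, with $|\lambda|\le\Lambda$ and
\[
\sup_t\vn{u(\cdot,t)}_{C^4(B^n_2)}\le N\le\frac{\delta_1}{1+\Lambda}.
\]
Then $\vn{u(\cdot,1)}_{C^k(B^n_1)}\le c(k)N$ for every $k$.
\end{prop}

\begin{proof}
Let $P_k=B^n_{1+2^{-k}}\times[1-2^{-k-1},1]$.  We show by induction on $k\ge0$ that the
$C^{k+3,1/2}$ norm of $u$ on each time slice of $P_k$ is at most $c(k)N$.  For $k=0$ this follows from
the hypothesis.  The hypothesis also gives $|J|+|DJ|\le c\delta_1$, and so
\begin{equation}
\label{e:theta}
\vn{\Theta_4(J)}_\infty+[\Theta_4(J)]\le c\delta_1\qquad\text{on }B^n_2.
\end{equation}

Assume the claim for $k$.  Since $(1+\Lambda)N\le1$, the $C^{k,1/2}$ norm of $J$ on the slices of
$P_k$ is at most $c(k)$.  Take a smooth cutoff function $\gamma$ which is $1$ on $P_{k+1}$ and
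vanishes near the parabolic boundary of $P_k$.  Let $w=\gamma\,\partial^\alpha u$, where $|\alpha|=k$.
Differentiating \eqref{e:pde},
\[
\partial_tw+\Delta_0^2w=\Theta_4(J)\cdot D^4w+S.
\]
Each term of $S$ is a derivative of $u$ of order at most $k+3$, multiplied by $\gamma$ or one of its
derivatives, and possibly by a derivative of some $\Theta_j(J)$ of order at most $k$.  Therefore
$[S]\le c(k)N$.  As $w$ is supported in $B^n_2$, we have $\vn{D^4w}_\infty\le c[D^4w]$.  Lemma
\ref{l:linear}(i) and \eqref{e:theta} now give
\[
\sup_t\,[D^4w]\le c\delta_1\sup_t\,[D^4w]+c(k)N,
\]
where the first constant is independent of $k$.  Choosing $c\delta_1\le\frac12$ and absorbing proves
the claim for $k+1$.
\end{proof}

We measure the parallel flow by the scale invariant quantities
\[
a(p,t)=\sum_{k=0}^3t^{\frac{k+1}{4}}|\hat\nabla_{(k)}\hat A|(p,t),
\qquad
m(p,t)=\sup_{0<s\le t}a(p,s),
\]
with norms taken in $\hat g$.  The open ball of radius $R$ about $p$ in the metric $\hat g_t$ is
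denoted by $\BB_t(p,R)$.  Given $\Lambda\ge0$, we call a solution \emph{$\delta$-controlled on
$[0,t]$} if \eqref{P} and $|\lambda||A|<1$ hold on $[0,t]$, and
\[
(1+\Lambda)\,m(\cdot,t)\le\delta\qquad\text{on }M.
\]
In that case $|\lambda||\hat A|\le\delta$ on $[0,t]$.

\begin{lem}
\label{l:speed}
There are constants $\delta_2>0$ and $C_0$, depending only on $n$ and $Q$, such that a solution which
is $\delta_2$-controlled on $[0,t]$ satisfies
\begin{align}
\label{e:move}
|F_s(p)-F_{s'}(p)|&\le C_0\,m(p,t)\,\big|s^{\frac14}-s'^{\frac14}\big|,&&s,s'\in[0,t],\\
\label{e:turn}
|dF_s(\xi)-dF_t(\xi)|&\le\big((t/s)^{C_0m(p,t)}-1\big)|dF_t(\xi)|,&&s\in(0,t],\ \xi\in T_pM.
\end{align}
\end{lem}

\begin{proof}
Fix $(p,s)$, rescale so that $s=1$, and write $F_1$ near $p$ as a graph over its tangent plane.  By
\eqref{e:compare}, at the origin $\sum_{k=2}^5|D^ku|\le c\,a(p,1)$ and $|J|+|DJ|\le c\delta_2$.  We
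evaluate \eqref{e:V} and its first derivative there, and scale back, to obtain
\[
s^{\frac34}|V|+s|\hat\nabla V|\le c\,a(p,s).
\]
Integrating \eqref{e:F} gives \eqref{e:move}.  Next,
$\partial_sdF(\xi)=dV(\xi)\nu+V\,dF(\hat W\xi)$, so that
$|\partial_sdF(\xi)|\le c\,m(p,t)s^{-1}|dF(\xi)|$.  Gronwall's inequality gives \eqref{e:turn}.
\end{proof}

The right hand side of \eqref{e:turn} is unbounded as $s\rightarrow0$, while that of \eqref{e:move} is
not.  Accordingly we represent the flow as a graph only away from $s=0$, and follow only positions back
to the initial time.

Consider a solution which is $\delta$-controlled on $[0,1]$, and a point $p\in M$.  After a rigid
motion, $F_1(p)=0$ and $\nu(p,1)=e_{n+1}$.  Let $\psi$ be given by Lemma \ref{l:graph} for $F_1$; it is
defined on the ball of radius $1/(10\delta)$.  Write
\begin{equation}
\label{e:yz}
F_s(\psi(x))=\big(y(x,s),z(x,s)\big)\in\R^n\times\R,\qquad0\le s\le1,
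\end{equation}
so that $y(x,1)=x$.

\begin{lem}
\label{l:local}
Let $R\ge1$ and $0<\tau\le1$.  There is a $\delta(R,\tau)>0$, depending also on $n$ and $Q$, with the
following property.  Suppose in the situation above that $\delta\le\delta(R,\tau)$ and
\[
\sup_{\BB_1(p,8R)}m(\cdot,1)\le N\le\frac{\delta}{1+\Lambda}.
\]
Then for $s\in[\frac\tau2,1]$ the map $y(\cdot,s)$ is a diffeomorphism of $B^n_{4R}$ onto a set
containing $B^n_{3R}$.  The function $u$ defined by $u(y(x,s),s)=z(x,s)$ solves \eqref{e:pde}, and
\[
\vn{u(\cdot,s)}_{C^k(B^n_R)}\le c(k,R,\tau)N\qquad\text{for }s\in[\tau,1],\ k\ge0.
\]
\end{lem}

\begin{proof}
In this proof $c$ may depend on $R$ and $\tau$.  By Lemma \ref{l:graph},
$\psi(B^n_{4R})\subset\BB_1(p,8R)$ and $|D^2z(\cdot,1)|\le2N$ on $B^n_{4R}$.  Both $z(\cdot,1)$ and its
gradient vanish at the origin.  Together with Lemma \ref{l:speed} this gives
\[
|y-x|+|Dy-I|+|z|+|Dz|\le cN\qquad\text{on }B^n_{4R}\times[\tfrac\tau2,1].
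\]
Take $\delta(R,\tau)$ so small that $cN\le\frac12$.  Then $y(\cdot,s)$ is an injective local
diffeomorphism, and its image contains $B^n_{3R}$ by the contraction mapping principle.  So $u$ is well
defined, with $|u|+|Du|\le cN$, and $\nu$ points upward by continuity in $s$.  Since $a\le N$ on
$\psi(B^n_{4R})$, inequality \eqref{e:compare} gives $\vn{u(\cdot,s)}_{C^4(B^n_{3R})}\le cN$.  In
particular $|J|\le c\delta$, and Lemma \ref{l:equation} applies.

For $x_0\in B^n_R$ and $s\in[\tau,1]$, rescale the cylinder
$(x_0+B^n_{2s^{1/4}})\times[\frac s2,s]$ to $B^n_2\times[\frac12,1]$.  The rescaled solution has
$|\lambda|\le\Lambda$ and $C^4$ norm at most $cN$.  For $\delta(R,\tau)$ small, Proposition
\ref{p:interior} gives the stated estimate.
\end{proof}

\section{Curvature estimates in terms of the initial data.}

We begin with the only property of the two quantities in \eqref{F} that is needed.  If either is
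negligible compared with the height of a nearly horizontal hypersurface, then the normalised height
is nearly affine.  The hypersurfaces in this lemma need not be graphs, and nothing is assumed about
their area.

\begin{lem}
\label{l:affine}
Let $X_i=(y_i,z_i):B^n_{R_i}\rightarrow\R^n\times\R$ be smooth immersions with second fundamental forms
$A_i$ and measures $\mu_i$, where $R_i\rightarrow\infty$.  Let $0<N_i\rightarrow0$, and suppose that
$y_i(x)\rightarrow x$ and $z_i(x)/N_i\rightarrow v(x)$ locally uniformly on $\R^n$.  If
\[
\frac1{N_i}\min\Big\{\wid X_i(B^n_{R_i}),\ \Big(\int|A_i|^nd\mu_i\Big)^{\frac1n}\Big\}\rightarrow0,
\]
then $v$ is affine.
\end{lem}

\begin{proof}
After passing to a subsequence, the minimum is always attained by the same entry.  Suppose that it is
the first.  Then there are unit vectors $(\xi_i,\zeta_i)\in\R^n\times\R$ and numbers $b_i$ with
\[
\sup\Big|\xi_i\cdot y_i+N_i\zeta_i\,\frac{z_i}{N_i}-b_i\Big|=o(N_i).
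\]
Divide by $|(\xi_i,N_i\zeta_i)|$, which is at least $N_i$, and pass to a subsequence.  We find a unit
vector $(\xi,\zeta)$ such that $\xi\cdot x+\zeta v(x)$ is constant on $\R^n$.  Then $\zeta\ne0$, and $v$
is affine.

Suppose now that $\int|A_i|^nd\mu_i=o(N_i^n)$.  It suffices to show that $v$ is convex, since the same
argument applies to $-v$.  If the continuous function $v$ is not convex, then it is not midpoint
convex.  So after a rigid motion of $\R^n$ there are $l,\theta>0$ and an affine function $b$ with
$v=b$ at $\pm le_1$ and $v(0)-b(0)=3\theta$.  Let $\Omega=(-l,l)^n$ and
\[
\phi(x)=b(x)-\theta l^{-2}x_1^2+C(x_2^2+\cdots+x_n^2).
\]
The function $v-\phi$ equals $3\theta$ at the origin and $\theta$ at $\pm le_1$.  For $C$ large it is at
most $2\theta$ on all of $\partial\Omega$.  Hence there is an $r_0>0$ such that, for all large $i$ and
all $\xi\in\R^n$ with $|\xi|\le r_0$, the function
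\[
z_i/N_i-\phi(y_i)-\xi\cdot y_i
\]
attains its maximum over $\overline\Omega$ only in $\Omega$.  Let $\Sigma_i\subset\Omega$ be the compact
set of all these maximum points, as $\xi$ varies.  For the rest of the proof $c$ may depend on $\phi$
and $\Omega$, but not on $i$.

On the open set where its tangent plane is not vertical, $X_i$ is locally a graph $z=w(y)$, and
\[
\Psi_i=Dw(y_i)/N_i-D\phi(y_i)
\]
is a well defined smooth map into $\R^n$.  At a maximum point belonging to $\xi$, the form
$dz-N_i(D\phi+\xi)\cdot dy$ annihilates the tangent plane.  The plane is therefore not vertical, and
$\Psi_i=\xi$ there.  Thus $\Psi_i(\Sigma_i)\supset B^n_{r_0}$.  Also $|Dw|\le1$ on $\Sigma_i$ for large
$i$, so that $|D^2w|\le c|A_i|$ there.

The second derivative test gives $D^2w\le N_iD^2\phi$ on $\Sigma_i$, and in particular
$|D^2w|\ge2\theta l^{-2}N_i$.  Consequently, on $\Sigma_i$,
\[
\big|D^2w/N_i-D^2\phi\big|\le c|D^2w|/N_i\le c|A_i|/N_i.
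\]
The projection to $y$ does not increase length, so the Jacobian of $\Psi_i$ with respect to $\mu_i$ is
at most $c|A_i|^n/N_i^n$ on $\Sigma_i$.  By the area formula,
\[
|B^n_{r_0}|\le cN_i^{-n}\int_{\Sigma_i}|A_i|^nd\mu_i\rightarrow0,
\]
a contradiction.
\end{proof}

We can now prove the key estimate.

\begin{prop}
\label{p:key}
There are $L\ge1$ and $\delta_3>0$, depending only on $n$ and $Q$, with the following property.
Suppose that a solution is $\delta_3$-controlled on $[0,t]$, for some $\Lambda\ge0$.  Let $p\in M$,
$r=t^{1/4}$ and $\BB=\BB_t(p,Lr)$.  Then
\begin{equation}
\label{e:key}
a(p,t)\le\frac12\sup_{\BB}m(\cdot,t)+L\min\Big\{\frac1r\wid f_0(\BB),\ \vn{A_0}_{n,\BB}\Big\}.
\end{equation}
\end{prop}

\begin{proof}
Otherwise for each integer $i$ there is a counterexample with $L=i$ and $\delta_3=i^{-2}$, on some
manifold, with some $\Lambda_i$ and at some point $p_i$.  We may rescale so that $t=1$.  Let $N_i$ be
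the supremum and $\omega_i$ the minimum on the right of \eqref{e:key}.  Since $a(p_i,1)\le N_i$, we have
\begin{equation}
\label{e:contra}
a(p_i,1)>\frac{N_i}2>0,\qquad\omega_i<\frac{N_i}{i},\qquad(1+\Lambda_i)N_i\le\frac1{i^2}.
\end{equation}
For large $i$ define $\psi_i$, $y_i$ and $z_i$ on $B^n_{i/2}$ as in \eqref{e:yz}.  Then
$\psi_i(B^n_{i/2})\subset\BB_1(p_i,i)$.  By \eqref{e:move}, for $x\in B^n_{i/2}$ and $s,s'\in[0,1]$,
\begin{equation}
\label{e:holder}
|y_i(x,s)-x|\le C_0N_i,\qquad
|z_i(x,s)-z_i(x,s')|\le C_0N_i\big|s^{\frac14}-s'^{\frac14}\big|.
\end{equation}

For each $R$ and $\tau$, Lemma \ref{l:local} applies with $N=N_i$ once $i$ is large.  It gives graph
functions $u_i$, which for different $R$ and $\tau$ agree on their common domains.  All space
derivatives of $v_i=u_i/N_i$ are bounded on compact subsets of $\R^n\times(0,1]$, uniformly in $i$, and
\[
\partial_sv_i+\Delta_0^2v_i=\sum_{j=2}^4\Theta_j(J_i)\cdot D^jv_i.
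\]
By the last inequality in \eqref{e:contra}, $J_i$ and its space derivatives tend to zero locally
uniformly.  So the right hand side and its space derivatives do too, and all space derivatives of
$\partial_sv_i$ are locally bounded.  A subsequence of the $v_i$ therefore converges, locally uniformly
with all space derivatives, to a smooth solution $v$ of $\partial_sv+\Delta_0^2v=0$ on
$\R^n\times(0,1]$.  From \eqref{e:compare} and the first inequality in \eqref{e:contra},
\begin{equation}
\label{e:nontrivial}
\sum_{k=2}^5|D^kv(0,1)|>0.
\end{equation}

We next identify the initial value of $v$.  For $s>0$ the functions
$z_i(x,s)/N_i=v_i(y_i(x,s),s)$ converge to $v(x,s)$ locally uniformly in $x$.  So \eqref{e:holder}
gives $|v(x,s)-v(x,s')|\le C_0|s^{1/4}-s'^{1/4}|$ on all of $\R^n$, and there is a continuous function
$v_0$ with
\begin{equation}
\label{e:trace}
\vn{v(\cdot,s)-v_0}_\infty\le C_0s^{\frac14}.
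\end{equation}
Moreover, for every $s>0$,
\[
|z_i(x,0)/N_i-v_0(x)|\le2C_0s^{\frac14}+|z_i(x,s)/N_i-v(x,s)|.
\]
Hence $z_i(\cdot,0)/N_i\rightarrow v_0$ locally uniformly.  The maps $(y_i,z_i)(\cdot,0)$ are the initial
immersions composed with the embeddings $\psi_i$, and $\omega_i/N_i\rightarrow0$.  Lemma \ref{l:affine}
shows that $v_0$ is affine.

Now $v-v_0$ solves the linear equation, and by \eqref{e:trace} and Lemma \ref{l:linear}(ii) it
vanishes.  So $v(\cdot,1)$ is affine, which contradicts \eqref{e:nontrivial}.
\end{proof}

From here on $L$ is the constant of Proposition \ref{p:key}, and $\delta_0=\delta_0(n,Q)>0$ is fixed so
that
\begin{equation}
\label{e:delta0}
\delta_0\le\min\{\delta_2,\delta_3,\delta(1,1)\},\qquad2C_0\delta_0\le1,\qquad40nL\delta_0\le1.
\end{equation}
By \eqref{e:move}, a solution which is $\delta_0$-controlled on $[0,t]$ satisfies
\begin{equation}
\label{e:half}
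|F_t-F_s|\le\tfrac12t^{\frac14}\qquad\text{for }0\le s\le t.
\end{equation}

Iterating the key estimate in space gives the integral estimate for curvature.

\begin{prop}
\label{p:Ln}
If a solution is $\delta_0$-controlled on $[0,t]$, then \eqref{e:Ln} holds at time $t$.
\end{prop}

\begin{proof}
Put $r=t^{1/4}$ and $m=m(\cdot,t)$, and for $j\ge1$ set
\[
\BB^j(p)=\BB_t(p,4Ljr),\qquad e_j(p)=\int_{\BB^j(p)}|A_0|^nd\mu_0.
\]
Let $0<s\le t$.  The set $\BB_s(p,Ls^{1/4})$ is connected, and on it $|F_t-F_t(p)|<Lr+r\le2Lr$ by
\eqref{e:half}.  Since $|\hat A|\le\delta_0/r$ at time $t$, Lemma \ref{l:graph} applies to $F_t$ with
radius $2Lr$, and shows that this set lies in $\BB^1(p)$.  We apply \eqref{e:key} at time $s$ and take
the supremum over $s$ to find
\[
m(p)\le\frac12\sup_{\BB^1(p)}m+Le_1(p)^{\frac1n}.
\]
By the triangle inequality, it follows that
$\sup_{\BB^j(p)}m\le\frac12\sup_{\BB^{j+1}(p)}m+Le_{j+1}(p)^{1/n}$.  As $m$ is bounded, iteration gives
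$m(p)\le2L\sum_{j\ge1}2^{-j}e_j(p)^{1/n}$, and then by Jensen's inequality
\begin{equation}
\label{e:pointwise}
m(p)^n\le(2L)^n\sum_{j\ge1}2^{-j}e_j(p).
\end{equation}

Let $\Omega=f_t^{-1}(B_R(x))$.  From \eqref{e:hat} and $|\lambda||\hat A|\le\delta_0$ we have
$|A|^nd\mu\le c\,r^{-n}m^nd\hat\mu$ at time $t$.  So \eqref{e:pointwise} and Fubini's theorem give
\begin{equation}
\label{e:fubini}
\int_\Omega|A|^nd\mu
\le c\int_M\sum_{j\ge1}2^{-j}r^{-n}\hat\mu\big(\Omega\cap\BB^j(q)\big)\,|A_0|^n(q)\,d\mu_0(q).
\end{equation}
By the Gauss equation, the sectional curvatures of $\hat g_t$ are at least $-\delta_0^2/r^2$.  Bishop's
volume comparison theorem and \eqref{e:delta0} yield
\[
2^{-j}r^{-n}\hat\mu\big(\BB^j(q)\big)\le c\,2^{-j}j^ne^{4(n-1)L\delta_0j}
\le c\,2^{-j}j^ne^{\frac j{10}}\le c\,e^{-\frac j2};
\]
for $n=1$ the first inequality is trivial.  Finally, if $\Omega\cap\BB^j(q)$ contains a point $p$, then
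\begin{align*}
|f_0(q)-x|&\le|F_0(q)-F_t(q)|+|F_t(q)-F_t(p)|+|F_t(p)-f_t(p)|+|f_t(p)-x|\\
&\le5Ljr+|\lambda(t)|+R.
\end{align*}
Thus only indices $j\ge(|f_0(q)-x|-R-|\lambda(t)|)_+/(5Lr)$ contribute to \eqref{e:fubini}.  Summing the
geometric series gives \eqref{e:Ln}.
\end{proof}

\section{Proof of the lifespan theorem.}

We set
\[
c_*=(2L)^4,\qquad\eps_0=\frac{\delta_0}{8L^2}.
\]
Theorems \ref{t:main} and \ref{t:geom} both rest on the following a priori estimate, in which it does
not matter how $h$ arises.

\begin{prop}
\label{p:apriori}
Let $f$ solve \eqref{CSD} on $[0,t_1]$, where $0<t_1\le\rho^4/c_*$ and $h$ is continuous.  Suppose that
\eqref{F} holds, that \eqref{P} holds on $[0,t_1]$, and that $(1+\Lambda)\eps\le\eps_0$.  Then
\eqref{e:smooth} and \eqref{e:Ln} hold on $(0,t_1]$.
\end{prop}

\begin{proof}
Let $\mathcal I$ be the set of $t\in(0,t_1]$ such that the solution is $\delta_0$-controlled on $[0,t]$.
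Since $f_0$ is smooth, $a(\cdot,s)\rightarrow0$ uniformly as $s\rightarrow0$, and so $\mathcal I$ contains
all small $t$.

Let $t\in\mathcal I$, $0<s\le t$, $r=s^{1/4}$ and $p\in M$.  The ball $\BB_s(p,Lr)$ is connected, and on
it $|f_0-f_0(p)|<2Lr$ by \eqref{e:half}.  It therefore lies in $U(p,2Lr)$.  Since $2Lr\le\rho$,
condition \eqref{F} shows that the minimum in \eqref{e:key} at time $s$ is at most $2L\eps$.  Hence
\[
a(p,s)\le\frac12\sup_Mm(\cdot,t)+2L^2\eps.
\]
Taking the supremum over $p$ and $s$, and absorbing,
\begin{equation}
\label{e:improved}
\sup_Mm(\cdot,t)\le4L^2\eps\le\frac{\delta_0}{2(1+\Lambda)}\qquad\text{for }t\in\mathcal I.
\end{equation}

Let $t^*=\sup\mathcal I$.  By \eqref{e:hat} we have $|\lambda||A|\le\delta_0/(1-\delta_0)<\frac12$ before
time $t^*$.  So the parallel flow is defined, and $a$ is continuous, on a neighbourhood of $t^*$ in
$[0,t_1]$.  Then \eqref{e:improved} shows that $\mathcal I$ contains such a neighbourhood.  Therefore
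$t^*=t_1\in\mathcal I$, and Proposition \ref{p:Ln} gives \eqref{e:Ln}.

To prove \eqref{e:smooth} at $(p,t)$, rescale so that $t=1$ and apply Lemma \ref{l:local} with
$R=\tau=1$ and $N=4L^2\eps$.  We obtain $\vn{u(\cdot,1)}_{C^{k+2}(B^n_1)}\le c(k)\eps$, and hence
$\vn{Z}_{C^k(B^n_1)}\le c(k)(1+\Lambda)\eps\le c(k)$.  By \eqref{e:gW}, $g$ and its inverse are bounded in
$C^k$ by $c(k)$, and $W$ is bounded in $C^k$ by $c(k)\eps$.  Thus $|\nabla_{(k)}A|(p,1)\le c_k\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $T\le\rho^4/c_*$.  Proposition \ref{p:apriori} applies for every $t_1<T$, so all covariant
derivatives of $A$ are bounded on $[\frac T2,T)$.  The function $h$ is bounded there too.  Thus the
speed and all its covariant derivatives are bounded, the metrics are uniformly equivalent, and $f_t$
converges in $C^\infty$ to an immersion $f_T$ as $t\rightarrow T$; see \cite[Section 8]{Huisken} or the
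proof of \cite[Theorem 1.2]{KS}.  Theorem \ref{t:ste} applied to $f_T$ extends the solution, which is a
contradiction.  This proves \eqref{e:T}.  The estimates follow from Proposition \ref{p:apriori} with
$t_1=\rho^4/c_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:conc}]
Apply Theorem \ref{t:main} with $\Lambda=1$, $\eps=\eta_\rho(0)^{1/n}$, and the radius
$(c_*t_1)^{1/4}\le\rho$.  This gives $T>t_1$.  Take $R=\rho$ in \eqref{e:Ln}.  Since
$|\lambda(t)|\le t^{1/4}\le\rho$, the weight is at most $\exp\big(-(|f_0-x|-2\rho)_+/(c\rho)\big)$.  Tile
$\R^{n+1}$ by cubes of diameter $\rho$.  The integral of $|A_0|^n$ over the preimage of each cube is at
most $\eta_\rho(0)$, and the maxima of the weight on the cubes have sum at most $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:geom}]
Along the given solution $h$ is a continuous function on $[0,T)$.  Let $\Lambda=C_1\kappa\eps$, where
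$C_1=C_1(n)\ge1$ is chosen below; $\eps_1$ is chosen after $C_1$, and the constants $c$ depend on neither.
Since $\kappa\ge1$, for small $\eps_1$ we have
\[
(1+\Lambda)\eps\le\sqrt{\eps_1}+C_1\eps_1\le\eps_0.
\]
Write $I_j(t)=\int_M\sigma_jd\mu$ and $T'=\min\{T,\rho^4/c_*\}$.  Let $t_0$ be the supremum of those
$t<T'$ such that
\begin{equation}
\label{e:boot}
\int_0^s|h|\le\Lambda s^{\frac14}\qquad\text{and}\qquad|I_j(s)|\ge\frac12|I_j(0)|
\qquad\text{for }0\le s\le t,
\end{equation}
the second condition being omitted when $h=h_{|H|}$.  By continuity $t_0>0$.  Proposition
\ref{p:apriori}, with $R\rightarrow\infty$ in \eqref{e:Ln}, gives
\begin{equation}
\label{e:global}
\vn{\Delta H}_\infty\le c\,\eps\,t^{-\frac34},\qquad\int_M|A|^nd\mu\le cE\qquad\text{on }(0,t_0).
\end{equation}
We claim that on $(0,t_0)$
\begin{equation}
\label{e:claim}
|h|\le c\,\kappa\,\eps\,t^{-\frac34}\qquad\text{and, if }h=h_j,\qquad|I_j|\ge\frac34|I_j(0)|.
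\end{equation}

For $h=h_{|H|}$ this follows from
\[
\int_M|\nabla H|^2d\mu=-\int_MH\Delta H\,d\mu\le\vn{\Delta H}_\infty\int_M|H|\,d\mu.
\]
For $h=h_n$ it follows from \eqref{e:global} and $|\sigma_n|\le|A|^n$, because $I_n$ is constant by
\eqref{e:reilly}.

Now let $h=h_j$ with $j<n$.  By \eqref{e:global} and H\"older's inequality,
\[
\frac{d}{dt}|M_t|=-\int_M|\nabla H|^2d\mu+h\int_MH\,d\mu\le c|h|E^{\frac1n}|M_t|^{1-\frac1n}.
\]
We have $t^{1/4}\le\rho$ and $\Lambda\rho\le C_1\eps_1\ell$.  So for small $\eps_1$, \eqref{e:boot} implies
\[
|M_t|^{\frac1n}\le E^{\frac1n}(\ell+c\Lambda\rho)\le2E^{\frac1n}\ell.
\]
H\"older's inequality now gives
\[
\int_M|A|^kd\mu\le cE\ell^{n-k}\qquad\text{for }0\le k\le n.
\]
The case $k=j$, with \eqref{e:boot} and \eqref{e:global}, gives the bound for $h$ in \eqref{e:claim}.  The
case $k=j+1$, with \eqref{e:reilly}, gives
\[
|I_j(t)-I_j(0)|\le cE\ell^{n-j-1}(\eps+\Lambda)\rho
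\le cC_1\frac{\kappa^2\eps\rho}{\ell}|I_j(0)|\le cC_1\eps_1|I_j(0)|.
\]
This is at most $\frac14|I_j(0)|$ for small $\eps_1$, and the claim is proved.

Choose $C_1\ge8c$, with $c$ as in \eqref{e:claim}.  Then $\int_0^t|h|\le\frac12\Lambda t^{1/4}$ on
$(0,t_0)$.  If $t_0<T'$, both inequalities in \eqref{e:boot} would be strict at $t_0$ and would persist
beyond it.  Hence $t_0=T'$.  If $T\le\rho^4/c_*$, then $h$ and all derivatives of curvature are bounded
on $[\frac T2,T)$, and $f_t$ converges smoothly to an immersion $f_T$ as before.  The denominator of $h$
is nonzero at $f_T$: for $h_j$ by \eqref{e:claim}, and for $h_{|H|}$ because no closed hypersurface of
$\R^{n+1}$ is minimal.  Theorem \ref{t:ste} then extends the solution, a contradiction.  So
$T>\rho^4/c_*$, and the estimates hold up to time $\rho^4/c_*$ by continuity.
\end{proof}

\section{Concluding remarks.}

Flatness of the initial data is necessary for the estimate \eqref{e:smooth}.

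\begin{prop}
\label{p:converse}
Let $f$ solve \eqref{CSD} on $[0,t_1]$ with $h=0$.  Suppose that
$\vn{\nabla_{(k)}A}_\infty\le\eps t^{-(k+1)/4}$ for $k\in\{0,2\}$ and $0<t\le t_1$, where $\eps$ is
sufficiently small in terms of $n$ and $Q$.  Then $\beta(p,r)\le c\eps$ for all $p\in M$ and
$0<r\le t_1^{1/4}$.
\end{prop}

\begin{proof}
Let $t=r^4$.  Integrating the speed gives $|f_t-f_0|\le c\eps r\le\frac r2$.  So $|f_t-f_t(p)|<2r$ on the
connected set $U(p,r)$.  By Lemma \ref{l:graph} applied to $f_t$, this set lies in $\psi(B^n_{2r})$, where
$|u|\le4\eps r$.  Hence $f_0(U(p,r))$ lies within distance $(4+c)\eps r$ of the tangent plane of $f_t$ at
$p$.
\end{proof}

Combining this with Theorem \ref{t:main} for $h=0$ and $Q=0$, we see that \eqref{F} with small $\eps$
implies $\beta(p,r)\le c\eps$ for all $r\le\rho/(2L)$.  So the second entry in \eqref{F} adds no generality,
apart from constants.  In particular small concentration of curvature implies flatness, and the wrinkled
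spheres of Section 1 show that the converse fails.

Flatness does not bound the slope at any fixed scale either.  Consider the map of $\R^{n+1}$ which rotates
each sphere $|x|=s$, in a fixed coordinate plane, through the angle $\theta\log\sqrt{s^2+\varsigma^2}$.  On
every ball of radius $r$ it is within $c\theta r$ of a rigid motion, for all $\varsigma>0$.  Apply it to a
unit sphere through the origin whose normal there lies in the plane of rotation.  The images satisfy
$\beta(p,r)\le c(\theta+r)$, while their approximating planes at the origin turn through an unbounded
angle as $\varsigma\rightarrow0$.

A bound on the product $\Lambda\eps$ cannot be avoided.  Take $Q=0$ and a round sphere of radius
$\rho/\eps$, which satisfies \eqref{F}.  Its radius at time $t$ is $\rho/\eps+\lambda(t)$.  One can choose a
continuous $h$ such that \eqref{P} holds for all $t$ and $\lambda$ reaches $-\rho/\eps$ by the time
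$2(\rho/\eps\Lambda)^4$.  Then \eqref{e:T} fails as soon as $(\Lambda\eps)^4\ge2c_*$.

Our results also sharpen the description of singularities.  Suppose that $T<\infty$ and that $h$ is
continuous on $[0,\infty)$, or that $h=h_{|H|}$.  Apply Theorem \ref{t:main} with $\Lambda=1$, or Theorem
\ref{t:geom}, starting from any time $t$ close enough to $T$.  We find a point $p$ and a radius
$r\le(c_*(T-t))^{1/4}$ at which \emph{both} entries in \eqref{F}, computed for $f_t$, exceed a positive
constant depending only on $n$ and $Q$.  Thus curvature concentrates on a single connected piece of the
hypersurface, and that piece is a definite distance from every hyperplane at its own scale.

Finally, the constant $L$ comes from a compactness argument, so we obtain no numerical values for $\eps_0$
or $c_*$.  We have not treated higher codimension, flows of higher order, or boundary conditions, for which
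we refer to \cite{KS}, \cite{MPWW} and \cite{BS} respectively.

\end{document}
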